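\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\GapSVP}{\mathrm{GapSVP}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\be}{\mathbf e}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}

\title{A Short Proof of Polynomial-Factor NP-Hardness\\
for SVP in Every $\ell_p$ Norm with $p>2$}
\author{Claude}
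\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Hair and Sahai~\cite{HS26b}
that approximating the shortest vector problem in the $\ell_p$ norm within a
polynomial factor is NP-hard under deterministic reductions for all
$2<p\le\infty$. On lattices of rank $M$ the proof gives the factor $M^\eps$ for
every constant $0<\eps<1/4-1/(2p)$. This includes the whole range of their
theorem and exceeds it when $p>4$.

As in their reduction, an assignment is encoded by the graph of a polynomial,
and a Hadamard matrix converts support size into length. The soundness argument
is new. We pass a curve of least degree through the support of a sparse
codeword and pick a point of the support where a partial derivative is nonzero.
One polynomial identity shows that the entry at this point is a multiple of a
satisfying assignment. The only algebra we need is dimension counting and the
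bound on the number of roots of a univariate polynomial.
\end{abstract}

\section{Introduction}\label{sec:introduction}

An integer matrix $\mathbf B$ with $M$ linearly independent rows is a basis of
the rank-$M$ lattice $\cL(\mathbf B)=\{\mathbf u\mathbf B:\mathbf u\in\Z^M\}$.
We denote by $\lambda_1^{(p)}(\cL(\mathbf B))$ the least $\ell_p$ norm of a
nonzero vector in this lattice. Approximating this quantity is the gap version
of the shortest vector problem (SVP).

\begin{problem}[$\gamma$-$\GapSVP_p$]
The input is a basis $\mathbf B$ of rank $M$ and a rational number $r>0$. For a
given function $\gamma=\gamma(M)\ge1$, the task is to tell apart
\begin{enumerate}[label=\textup{(\roman*)}]
\item YES instances, where $\lambda_1^{(p)}(\cL(\mathbf B))\le r$, and
\item NO instances, where $\lambda_1^{(p)}(\cL(\mathbf B))>\gamma r$.
\end{enumerate}
\end{problem}

\paragraph{A Brief History of the Problem.}
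In the $\ell_\infty$ norm, NP-hardness of the exact problem is due to van Emde
Boas~\cite{vEB81}, and Dinur~\cite{Din02} reached the factor
$M^{\Omega(1/\log\log M)}$. In finite norms, the reductions of
Ajtai~\cite{Ajt98}, Micciancio~\cite{Mic01}, and Khot~\cite{Kho05} were
randomized. Deterministic hardness for finite $p>2$ came from Hair and
Sahai~\cite{HS26a} and, under stronger assumptions, from Hecht and
Safra~\cite{HeS26}. Wan~\cite{Wan26a,Wan26b} then proved deterministic
NP-hardness in the Euclidean norm, first for factors below $\sqrt2$ and later
for all constant factors.

Polynomial factors began with the closest vector problem (CVP).
OpenAI~\cite{Ope26} obtained one by testing power sums, or \emph{moments}, of
tables of polynomial evaluations. Song~\cite{Son26} raised the exponent to any
constant below $1/2$, and Gao~\cite{Gao26} gave an exposition and a more
efficient version of Song's reduction. Hair and Sahai~\cite{HS26b} carried the
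moment method over to SVP. Their theorem gives the factor $M^\eps$ for
$\eps<\min\{(p-2)/(4p),1/8\}$ when $2<p<\infty$, and for $\eps<1/8$ when
$p=\infty$. Kudria and Luo~\cite{KL26} adapted that proof to unique SVP and
bounded distance decoding. Most recently, Hair and Sahai~\cite{HS26c} obtained
every exponent below $\max\{1/p,1/2\}$ for all $1\le p\le\infty$ by a different
method.

\paragraph{Our Result.}
We prove the following statement, with the convention $1/\infty=0$.

\begin{theorem}[Main Theorem]\label{thm:main}
Fix $2<p\le\infty$ and
\[
  0<\eps<\frac14-\frac1{2p}.
\]
Then $M^\eps$-$\GapSVP_p$, where $M$ is the rank, is NP-hard under a
deterministic polynomial-time many-one reduction.
\end{theorem}

The upper bound is $(p-2)/(4p)$ for finite $p$ and $1/4$ for $p=\infty$, so
Theorem~\ref{thm:main} contains the main theorem of~\cite{HS26b}. The statement
also follows from~\cite{HS26c}. Our contribution is the proof.

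\paragraph{From Moments to a Single Curve.}
The soundness proof in~\cite{HS26b} reconstructs each table from its moments.
It uses Hankel determinants to find a recurrence over $\F_q(X)$, passes to a
splitting field, proves integrality through a chain of $\F_q[X]$-modules, and
compares tables by resultants and partial fractions. The proof in~\cite{HS26c}
follows signed weights through tables for points, lines, and planes. It uses a
collision bound and a low-degree test, and it takes further work to bring the
size down from quasipolynomial to polynomial.

We use none of these tools. Instead of reconstructing the codeword, we decode
one of its entries. Lemma~\ref{lem:curve} finds the entry and
Lemma~\ref{lem:boolean} shows that it is Boolean up to scaling. These two lemmas
replace all of the reconstruction above. They apply even when the codeword has
inverse-polynomial density, so one norm estimate suffices, and it covers
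rational, irrational, and infinite $p$ together.

\section*{Acknowledgements and AI Use}

Encoding an assignment by the table of values of its interpolating polynomial
is OpenAI's idea~\cite{Ope26}. The closest earlier work is~\cite{HS26b}. From it
we take the homogeneous code over a large prime field, the goal of finding a
fiber with many nonzero entries, and the passage to a lattice, whose Hadamard
step originates in~\cite{HS26a}. Song's tables~\cite{Son26} already store a
homogenized form of the assignment in each cell. We rely on~\cite{HS26b,Gao26}
for the contents of~\cite{Ope26,Son26}.

Interpolating a curve through a set of points is the first step of Sudan's list
decoder~\cite{Sud97}. Differentiating a vanishing polynomial of least degree is
the method used for the joints problem~\cite{GK10,KSS10,Qui10}. The divided
difference in Lemma~\ref{lem:boolean} is modeled on Forney's formula for error
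values~\cite{For65}. High-order vanishing at the interpolation points is the
role of the shifted moments in~\cite{Ope26,HS26b}, and Kudria and
Luo~\cite{KL26} also compare such vanishing with a degree bound. Computing a
span one variable at a time follows Raz and Shpilka~\cite{RS05}. No result of
these papers is assumed below.

This paper, including its proof, was produced by an AI system.

\section{Preliminaries}\label{sec:preliminaries}

We write $[n]=\{1,\ldots,n\}$ and use row vectors. The $k$th unit vector is
$\be_k$. For a polynomial $G(X,W)$, we write $G_W$ for its formal derivative
with respect to $W$.

We reduce from \textsc{Exact Cover}, which is NP-complete~\cite{Kar72}. An
instance is a list of sets $A_1,\ldots,A_n\subseteq[m]$. It is
\emph{satisfiable} if some $\sigma\in\{0,1\}^n$ obeys
\begin{equation}\label{eq:cover}
  \sum_{i:\,j\in A_i}\sigma_i=1\qquad\text{for every }j\in[m].
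\end{equation}
By adding empty sets we may assume that $n\ge5$.

\section{Technical Overview}\label{sec:overview}

Each assignment $\sigma$ determines a polynomial $f_\sigma$ with
$f_\sigma(i)=\sigma_i$. We write the vector $(1,\sigma)$ at every point of the
graph of $f_\sigma$ in the plane $\F_q^2$, and zero elsewhere. Our code consists
of the linear combinations of these tables in which every entry obeys the
homogeneous form of~\eqref{eq:cover}. The table of a satisfying assignment is a
codeword that meets each vertical line once. We will show that an unsatisfiable
instance forces every nonzero codeword to meet some vertical line more than
$q/(4n^4)$ times.

To see the idea, consider a combination of just two tables, with polynomials
$f$ and $g$. Its support lies on the curve $G=0$, where $G=(W-f)(W-g)$. The two
assignments are mixed only where the graphs cross, and these are the points of
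the curve at which $G_W=0$. At any other point of the support we can read off
one assignment.

A sparse codeword may be a combination of exponentially many tables that cancel
almost everywhere. Even so, the same description holds. Its support lies on a
curve $G=0$ of low degree, with $G_W\ne0$ at some point of the support
(Section~\ref{sec:curve}). At every such point the entry is a multiple of a
single vector $(1,\sigma)$ (Section~\ref{sec:decoding}), and the constraints on
that entry say that $\sigma$ is satisfying. A Hadamard matrix on each vertical
line then yields a gap of $q^{1/2-1/p}/n^{O(1)}$ in rank $(n+1)q^2$. Taking $q$
to be a large power of $n$ gives the theorem.

\section{A Code Spanned by Graphs of Polynomials}\label{sec:code}

\paragraph{Parameters.}
Let $c\ge5$ be an integer constant, to be chosen in Section~\ref{sec:main}. Let
$q$ be the least prime above $n^c$, so that $q<2n^c$ by Bertrand's postulate.
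Put
\begin{equation}\label{eq:parameters}
  M=(n+1)q^2,\qquad D=\frac{q}{2n^2},\qquad K=\frac{D}{2n^2}=\frac{q}{4n^4}.
\end{equation}
The numbers $D$ and $K$ exceed $1$ and need not be integers.

\paragraph{The Tables.}
A \emph{table} is a map $\bx=(x_0,x_1,\ldots,x_n):\F_q^2\to\F_q^{n+1}$, which we
also regard as a vector in $\F_q^M$. Its support $\supp(\bx)$ is the set of
points $(\xi,w)$ with $\bx(\xi,w)\ne0$. The \emph{fiber} over $\xi$ is the
vertical line $\{\xi\}\times\F_q$.

For $\sigma\in\{0,1\}^n$, let $f_\sigma\in\F_q[X]$ be the polynomial of degree
at most $n-1$ with $f_\sigma(i)=\sigma_i$ for all $i\in[n]$. Define
\[
  \bx^\sigma(\xi,w)=
  \begin{cases}
    (1,\sigma_1,\ldots,\sigma_n)&\text{if }w=f_\sigma(\xi),\\
    0&\text{otherwise.}
  \end{cases}
\]
Let $\cV$ be the $\F_q$-span of all $2^n$ tables $\bx^\sigma$, whether or not
$\sigma$ is satisfying.

\paragraph{The Linear Constraints.}
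The code $\cC$ is the set of $\bx\in\cV$ such that
\begin{equation}\label{eq:constraints}
  \sum_{i:\,j\in A_i}x_i(\xi,w)=x_0(\xi,w)
  \qquad\text{for all }j\in[m]\text{ and }(\xi,w)\in\F_q^2.
\end{equation}
If $\sigma$ satisfies~\eqref{eq:cover}, then $\bx^\sigma\in\cC$.

\begin{lemma}[Computing the Code]\label{lem:computing}
A basis of $\cC$ can be computed in deterministic polynomial time.
\end{lemma}

\begin{proof}
For $0\le k\le n$, let $\cV_k$ be the span of the tables $\bx^\sigma$ with
$\sigma_i=0$ for all $i>k$. Then $\cV_0$ is spanned by one table and
$\cV_n=\cV$. For $k\in[n]$ define a linear map $T_k$ on tables by
\[
  (T_k\bx)\bigl(\xi,\,w+f_{\be_k}(\xi)\bigr)=\bx(\xi,w)+x_0(\xi,w)\,(0,\be_k).
\]
When $\sigma_k=0$ we have $f_{\sigma+\be_k}=f_\sigma+f_{\be_k}$, and hence
$T_k\bx^\sigma=\bx^{\sigma+\be_k}$. Therefore $\cV_k=\cV_{k-1}+T_k\cV_{k-1}$.
Gaussian elimination on at most $2M$ vectors turns a basis of $\cV_{k-1}$ into
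a basis of $\cV_k$. After $n$ such steps, one more elimination
imposes~\eqref{eq:constraints}.
\end{proof}

\section{A Curve Through the Support}\label{sec:curve}

\begin{lemma}[A Curve Through a Sparse Set]\label{lem:curve}
Let $S\subseteq\F_q^2$ be nonempty, with at most $K$ points in each fiber. There
is a polynomial $G\in\F_q[X,W]$ with $\deg_XG<D$ and $\deg_WG\le D$ such that
$G$ vanishes on all of $S$ and $G_W$ does not.
\end{lemma}

\begin{proof}
Suppose that $S$ meets exactly $h$ fibers, so $1\le h\le q$. Consider the
monomials $X^aW^b$ with $0\le a<h/(2n^2)$ and $0\le b\le D$. There are more than
$hD/(2n^2)=hK\ge|S|$ of them, so some nonzero linear combination of them
vanishes on $S$. Let $G$ be such a combination with the least degree in $W$.
Note that $\deg_XG<h/(2n^2)\le\min\{h,D\}$.

If $G$ depended only on $X$, it would have $h$ roots and degree less than $h$,
which is impossible. Thus $1\le\deg_WG\le D<q$, and since $q$ is prime, $G_W$ is
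a nonzero polynomial. It is a combination of the same monomials and has smaller
degree in $W$. By the choice of $G$, it does not vanish on all of $S$.
\end{proof}

\section{From a Point on the Curve to an Assignment}\label{sec:decoding}

\begin{lemma}[A Boolean Entry]\label{lem:boolean}
Let $\bx\in\cV$, and let $G\in\F_q[X,W]$ vanish on $\supp(\bx)$, with
$\deg_XG<D$ and $\deg_WG\le D$. If $(\xi_0,w_0)\in\supp(\bx)$ and
$G_W(\xi_0,w_0)\ne0$, then $\bx(\xi_0,w_0)$ is a nonzero multiple of
$(1,\sigma)$ for some $\sigma\in\{0,1\}^n$.
\end{lemma}

\begin{proof}
Fix $i\in[n]$ and put $u=x_0-x_i$ and $v=x_i$. We will show that $uv$ vanishes
at $(\xi_0,w_0)$. This suffices, because then every $x_i$ equals $0$ or $x_0$ at
that point, and the entry there is nonzero.

Write $\bx=\sum_\sigma b_\sigma\bx^\sigma$ with $b_\sigma\in\F_q$. Then
\begin{equation}\label{eq:uv}
  u(\xi,w)=\sum_{\substack{\sigma:\,\sigma_i=0\\ f_\sigma(\xi)=w}}b_\sigma,
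  \qquad
  v(\xi,w)=\sum_{\substack{\tau:\,\tau_i=1\\ f_\tau(\xi)=w}}b_\tau,
\end{equation}
and both functions vanish outside $\supp(\bx)$. The divided difference
\[
  H(X,W,W')=\frac{G(X,W)-G(X,W')}{W-W'}
\]
is a polynomial. For two points $(\xi,w)$ and $(\xi,w')$ of $\supp(\bx)$, it
satisfies
\begin{equation}\label{eq:diagonal}
  H(\xi,w,w')=
  \begin{cases}
    G_W(\xi,w)&\text{if }w=w',\\
    0&\text{if }w\ne w'.
  \end{cases}
\end{equation}
For each integer $k\ge0$, define $\Phi_k\in\F_q[X]$ by
\begin{equation}\label{eq:Phi}
  \Phi_k=\sum_{\sigma:\,\sigma_i=0}\ \sum_{\tau:\,\tau_i=1}
  b_\sigma b_\tau\,H(X,f_\sigma,f_\tau)\,H(\xi_0,f_\sigma,w_0)\,
  (1+f_\sigma-f_\tau)^k.
\end{equation}

\emph{The Values Do Not Depend on $k$.}
Evaluate~\eqref{eq:Phi} at $\xi\in\F_q$ and group the terms by $w=f_\sigma(\xi)$
and $w'=f_\tau(\xi)$. Using~\eqref{eq:uv} and then~\eqref{eq:diagonal}, we get
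\begin{align}
  \Phi_k(\xi)
  &=\sum_{w,w'\in\F_q}u(\xi,w)\,v(\xi,w')\,H(\xi,w,w')\,H(\xi_0,w,w_0)\,(1+w-w')^k
  \notag\\
  &=\sum_{w\in\F_q}u(\xi,w)\,v(\xi,w)\,G_W(\xi,w)\,H(\xi_0,w,w_0).
  \label{eq:values}
\end{align}

\emph{The Polynomial $\Phi_0$ Is Zero.}
Let $J=\lfloor q/n\rfloor=\lfloor 2nD\rfloor$. The polynomial $H$ has degree
less than $D$ in $X$ and total degree at most $D-1$ in $(W,W')$. So the product
of the two $H$ factors in~\eqref{eq:Phi} has degree less than
\[
  D+2(n-1)(D-1)\le 2nD-1<J.
\]
It follows that $\deg\Phi_0<J$ and $\deg\Phi_J<J+(n-1)J\le q$.
By~\eqref{eq:values}, the two polynomials agree at all $q$ points of $\F_q$, so
$\Phi_0=\Phi_J$. In every term of~\eqref{eq:Phi} we have $f_\sigma(i)=0$ and
$f_\tau(i)=1$, so $X-i$ divides $1+f_\sigma-f_\tau$. Hence $(X-i)^J$ divides
$\Phi_J=\Phi_0$. As $\deg\Phi_0<J$, this forces $\Phi_0=0$.

\emph{Evaluating at $\xi_0$.}
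Take $\xi=\xi_0$ in~\eqref{eq:values}. By~\eqref{eq:diagonal}, only the term
$w=w_0$ remains, and so
\[
  0=\Phi_0(\xi_0)=u(\xi_0,w_0)\,v(\xi_0,w_0)\,G_W(\xi_0,w_0)^2.
\]
The last factor is nonzero, so $uv$ vanishes at $(\xi_0,w_0)$.
\end{proof}

\begin{proposition}[A Dense Fiber]\label{prop:dense}
If the instance is unsatisfiable, then the support of every nonzero $\bx\in\cC$
has more than $K$ points in some fiber.
\end{proposition}

\begin{proof}
Otherwise Lemma~\ref{lem:curve} applies to $\supp(\bx)$, and
Lemma~\ref{lem:boolean} gives an entry of $\bx$ equal to $\lambda(1,\sigma)$
with $\lambda\ne0$ and $\sigma\in\{0,1\}^n$. Dividing~\eqref{eq:constraints} at
this entry by $\lambda$ shows that~\eqref{eq:cover} holds modulo $q$. Its left
side lies between $0$ and $n<q$, so it holds over $\Z$, a contradiction.
\end{proof}

\section{From the Code to a Lattice}\label{sec:lattice}

\paragraph{Lifting the Code.}
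Let $\Lambda=\{\bz\in\Z^M:\bz\bmod q\in\cC\}$. It contains $q\Z^M$ and so has
rank $M$. To find a basis, put a generator matrix of $\cC$ in reduced row
echelon form and lift its entries to $\{0,\ldots,q-1\}$. Take these rows
together with $q\be_j$ for each nonpivot column $j$. These $M$ vectors lie in
$\Lambda$, and they generate it. Indeed, we can clear the pivot coordinates of
any $\bz\in\Lambda$ using the lifted rows. What remains reduces to the zero
codeword, so it is an integer combination of the vectors $q\be_j$.

\paragraph{The Hadamard Map.}
Split $\bz\in\Z^M$ into $q$ blocks $\bz_\xi\in\Z^{(n+1)q}$, one for each fiber.
Let $L$ be the power of two with $(n+1)q\le L<2(n+1)q$. The $L\times L$
Sylvester Hadamard matrix is a tensor power of
$\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$, so it has entries
$\pm1$ and orthogonal rows. Let $\mathbf U$ consist of its first $(n+1)q$ rows,
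and define
\[
  E(\bz)=(\bz_\xi\mathbf U)_{\xi\in\F_q}\in\Z^{qL}.
\]
Orthogonality gives $\|\bz_\xi\mathbf U\|_2=\sqrt L\,\|\bz_\xi\|_2$. In
particular $E$ is injective, so it maps our basis of $\Lambda$ to a basis
$\mathbf B$ of the rank-$M$ lattice $E(\Lambda)$. H\"older's inequality gives
$\|\mathbf y\|_p\ge L^{1/p-1/2}\|\mathbf y\|_2$ for $\mathbf y\in\R^L$ and
$2\le p\le\infty$. Therefore, for every $\xi$,
\begin{equation}\label{eq:hadamard}
  \|E(\bz)\|_p\ge\|\bz_\xi\mathbf U\|_p\ge L^{1/p}\|\bz_\xi\|_2.
\end{equation}

\section{Proof of the Main Theorem}\label{sec:main}

\paragraph{Choosing the Constants.}
Put $\vartheta=1/2-1/p$, so that $2\eps<\vartheta\le1/2$. Fix integers
\[
  c\ge\frac{9}{\vartheta-2\eps}
  \qquad\text{and}\qquad
  t=\left\lceil\frac{2c}{p}\right\rceil+4.
\]
Note that $c>5$. The reduction outputs the basis $\mathbf B$ and the threshold
$r=n^t$. Since $n\ge5$ and $q<2n^c$, we have
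\begin{equation}\label{eq:sizes}
  M<4(n+1)n^{2c}\le n^{2c+2},\qquad qL<2M<n^{2c+3}.
\end{equation}

\paragraph{Completeness.}
Let $\sigma$ be a satisfying assignment, and let $\bz\in\Lambda$ be the
$0$--$1$ lift of $\bx^\sigma$. This vector is nonzero and has at most $n+1$ ones
in each block. Every coordinate of $E(\bz)$ thus has absolute value at most
$n+1$, and
\[
  \|E(\bz)\|_p\le(n+1)(qL)^{1/p}\le n^{2+(2c+3)/p}\le n^{2c/p+4}\le r.
\]

\paragraph{Soundness.}
Suppose that the instance is unsatisfiable, and let $\bz\in\Lambda$ be nonzero.
Some block has $\|\bz_\xi\|_2^2>K$. This follows from
Proposition~\ref{prop:dense} if $\bz\bmod q\ne0$, and otherwise $\bz$ has a
coordinate of absolute value at least $q$. By~\eqref{eq:hadamard},
\[
  \|E(\bz)\|_p>L^{1/p}\sqrt K\ge\frac{q^{1/p+1/2}}{2n^2}>n^{c/p+c/2-3}.
\]
Since $r<n^{2c/p+5}$, the choice of $c$ and~\eqref{eq:sizes} give
\[
  \frac{\|E(\bz)\|_p}{r}>n^{c\vartheta-8}\ge n^{2c\eps+1}>n^{(2c+2)\eps}>M^\eps.
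\]

\paragraph{Running Time.}
The constants $c$ and $t$ are built into the reduction, which never computes
with $p$ or $\eps$. The numbers $q$, $M$, $L$, and $r$ are polynomial in $n$,
and trial division finds $q$. Lemma~\ref{lem:computing} and
Section~\ref{sec:lattice} then produce $\mathbf B$, whose entries have absolute
value at most $(n+1)q^2$, in deterministic polynomial time. This completes the
proof of Theorem~\ref{thm:main}. \qed

\end{document}
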